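\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Range, Normalized Range, and Borda Voting\\ Resist Control on Average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A voting system is said to resist a case of electoral control when the
control problem is NP-hard. A standing objection is that NP-hardness says
nothing about typical elections. We prove that natural voting systems are
hard to control on almost all elections. Let the votes be independent and
uniformly random, with the number of candidates and the scoring range
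growing polynomially with the number $n$ of voters. Under a subexponential
Learning with Errors hypothesis, in range voting, normalized range voting,
and Borda voting, a polynomial-time chair has probability $o(1)$ of finding
a smallest set of voters whose addition or deletion makes a given candidate
win. The standard decision problems are therefore not in average polynomial
time. We also show, unconditionally, that this protection is narrow. On
almost all elections a smallest set can be found in quasipolynomial time,
and a set with $O(\log^3 n)$ extra voters in polynomial time.
\end{abstract}

\section{Introduction}

The chair of an election can often change its winner by changing who takes
part. Bartholdi, Tovey, and Trick~\cite{BTT92} proposed computational
difficulty as a defense against this kind of control, and a long search
followed for natural voting systems with many NP-hard control problems.
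Fallback voting~\cite{EFRS15} and Menton's normalized range
voting~\cite{Men13} are prominent products of that search. Menton ends his
paper by observing that his worst-case results leave open whether the
problems are hard on average, and by asking about approximation. The first
question matters to the whole program, since a chair must work with the
votes that were cast, and those are not the output of a reduction.

The evidence so far has mostly pointed toward typical instances being easy.
For manipulation by voters there are algorithms that succeed often under
broad conditions~\cite{CS06,PR07}, and there are quantitative forms of the
Gibbard--Satterthwaite Theorem~\cite{FKN08,MR15}. For control,
Xia~\cite{Xia12} determined the possible orders of magnitude of the number
of voters that must be added or deleted in a random election with a fixed
candidate set. Rothe and Schend attacked NP-hard control problems
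experimentally on random elections~\cite{RS12}, and they survey the
challenges to worst-case resistance in~\cite{RS13}. We know of no earlier
proof, from a standard assumption, that a control problem for a natural
voting system with easy winner determination is hard on uniformly random
votes.

We give such a proof for constructive control by adding voters and by
deleting voters in range voting, normalized range voting, and Borda voting.
The distribution is the impartial culture, with nothing planted in it. For
example, let $n$ voters rank $n$ candidates uniformly at random. A given
candidate can almost always be made the Borda winner by deleting
$\Theta(\sqrt{n\log n})$ voters, and a linear program almost always predicts
the exact number required. Yet an efficient chair who is allowed that many
deletions almost never succeeds. One of our algorithms shows that
$O(\log^3 n)$ further deletions remove the difficulty, so for these problems
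we answer Menton's question about approximation as well.

Our assumption is the subexponential hardness of Regev's Learning with
Errors problem~\cite{Reg09}. The closest earlier hardness result is that of
Vafa and Vaikuntanathan~\cite{VV25}, who derive the average-case hardness of
number partitioning and of the symmetric binary perceptron from lattice
problems. There a solution must make a signed sum of random vectors very
small in every coordinate. Control imposes only one-sided inequalities, and
an optimal plan may satisfy them with room to spare that is comparable to a
whole ballot, so a different argument is needed. Del Pia~\cite{Del26} has
recently used Learning with Errors to construct a hard distribution of
integer programs. In our problem the distribution is prescribed.

We borrow two main ideas. One is the replacement of a random matrix by a
noisy matrix of low rank, which comes from the lossy constructions of
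Peikert and Waters~\cite{PW08} and Goldwasser et al.~\cite{GKPV10}. The
other is the rounding of a random linear program by means of columns of
small reduced cost, due to Dyer and Frieze~\cite{DF89} and developed by
Borst, Dadush, and Mikulincer~\cite{BDM23}. What connects them is a
structural fact about random elections: an optimal plan leaves the preferred
candidate in a close race with roughly $\log^3 n$ rivals at once.

\section{Range, Normalized Range, and Borda Voting}

An election consists of a set $C$ of $m$ candidates and a set $V$ of voters.
In each of our systems voter $v$ awards $s_{vc}\in[0,1]$ \emph{points} to
candidate $c$, and the candidates with the most points win. Scaling the
points to $[0,1]$ does not affect the winners.

In \emph{range voting} (RV) with range $r$, a ballot assigns each candidate
a score in $\{0,\ldots,r\}$, and $s_{vc}$ is that score divided by $r$.
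\emph{Normalized range voting} (NRV)~\cite{Men13} uses the same ballots but
rescales each one affinely, so that its lowest score is worth $0$ points and
its highest $1$ point. A constant ballot awards no points. In \emph{Borda
voting} a ballot ranks the candidates, and $s_{vc}$ is the number of
candidates ranked below $c$, divided by $m-1$.

\paragraph{Example}
Consider these ballots with $r=4$.
\begin{center}
\begin{tabular}{c|ccc}
\# Voters & $p$ & $c_1$ & $c_2$\\
\hline
3 & 2 & 1 & 0\\
1 & 0 & 4 & 1
\end{tabular}
\end{center}
Under RV, $c_1$ beats $p$ by $7/4$ points to $6/4$, and a chair can make $p$
win by deleting the last voter. Under NRV the first three ballots count
double, and $p$ already wins by $3$ points to $5/2$.

\paragraph{Impartial Culture}
Under the \emph{impartial culture} the ballots are independent, and each is
uniform among all legal ballots. We generate them from independent
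\emph{utilities} $X_{vc}$, uniform on $[0,1)$. A Borda voter ranks the
candidates by utility, and an RV or NRV voter gives $c$ the score
$\lfloor (r+1)X_{vc}\rfloor$.

The parameters $m$ and $r$ are polynomially bounded, efficiently computable
functions of the number $n$ of voters. Throughout the paper we assume that,
for some constant $\gamma\in(0,1/4]$,
\[
\text{RV: } m\ge n^{\gamma},\ r\ge n^{1/4+\gamma};\qquad
\text{NRV: } m,r\ge n^{1/4+\gamma};\qquad
\text{Borda: } m\ge n^{1/2+2\gamma}.
\]
The choice $m=r=n$ is allowed for all three systems.

\section{Control}

We study two of the original cases of control~\cite{BTT92}, in the
unique-winner model.

\subsection*{Constructive Control by Adding Voters}
\begin{description}
\item[Given] An election $(C,V)$, a candidate $p\in C$, a set $U$ of
unregistered voters, and a budget $k\in\mathbb{N}$.
\item[Question] Can at most $k$ voters from $U$ be added so that $p$ is the
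only winner?
\end{description}

\subsection*{Constructive Control by Deleting Voters}
\begin{description}
\item[Given] An election $(C,V)$, a candidate $p\in C$, and a budget
$k\in\mathbb{N}$.
\item[Question] Can at most $k$ voters be removed from $V$ so that $p$ is
the only winner?
\end{description}

In a \emph{random election} the candidate $p$ is fixed in advance, $V$ has
$n$ voters, so does $U$ when it is present, and all ballots follow the
impartial culture. A \emph{plan} is a set of voters to be added or deleted.
We write $\opt$ for the least size of a plan that makes $p$ the only winner.

\paragraph{Resistance on Average}
Call a randomized algorithm \emph{sound} if it never answers ``yes'' on a
no-instance. We will say that a system \emph{resists a case of control on
average} if $\opt$ is finite with probability $1-o(1)$, but every sound
polynomial-time algorithm, given a random election and the budget $k=\opt$,
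answers ``yes'' with probability $o(1)$. A procedure that searches for a
plan becomes a sound algorithm when we check its output. Resistance on
average thus means that an efficient chair almost never finds an optimal
plan, even when told its size.

\paragraph{Learning with Errors}
Fix $\beta>0$. For a dimension $d$, let $q$ be the least prime above
$2^{d^\beta}$, and let $\chi$ be the distribution of a centered normal
variable of variance $d$, rounded to the nearest integer. Draw a secret
$z\in\mathbb{Z}^d$ from $\chi^d$. An \emph{LWE sample} is a pair
$(t,\ip{z}{t}+\nu\bmod q)$, with $t$ uniform in $\mathbb{Z}_q^d$ and $\nu$
drawn from $\chi$.

\begin{description}
\item[LWE Hypothesis] There is a $\beta\in(1/3,1/2)$ such that, for all
large $d$, no circuit of size $2^{d^\beta}$ distinguishes a list of
independent LWE samples with a common secret from a list of uniformly random
pairs with advantage $2^{-d^\beta}$.
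\end{description}

Drawing the secret from the error distribution is the normal form of
Applebaum et al.~\cite{ACPS09}. Hypotheses of this kind are supported by
Regev's quantum reduction from worst-case lattice problems~\cite{Reg09},
here with subexponential running times and approximation factors. Lattice
reduction takes time $2^{d^{1-\beta+o(1)}}$ for these parameters, which is
consistent with the hypothesis for every $\beta<1/2$; see~\cite{VV25} for a
discussion of this regime. Our proofs use only the hypothesis as stated.

\section{Results}

Table~\ref{tab} summarizes the results. Every row applies to RV, NRV, and
Borda, and to both adding and deleting voters.

\begin{table}[htp]
\centering
\small
\begin{tabular}{|l|l|l|}
\hline
Task & Elections & Complexity\\
\hline\hline
Decide whether $\opt\le k$ & all & NP-hard \cite{HHR07,Men13,Rus07,HS16}\\
\hline
Decide whether $\opt\le k$, without error & random &
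not average polynomial time$^*$\\
\hline
Find a plan of size $\opt$ & almost all & not polynomial time$^*$\\
\hline
Find a plan of size $\opt$ & almost all & quasipolynomial time\\
\hline
Find a plan of size $\opt+O(\log^3 n)$ & almost all & polynomial time\\
\hline
Predict the value of $\opt$ & almost all & polynomial time\\
\hline
\end{tabular}
\caption{Constructive voter control. Starred entries assume the LWE
Hypothesis.}
\label{tab}
\end{table}

\begin{theorem}\label{thm:main}
Under the LWE Hypothesis, RV, NRV, and Borda resist constructive control by
adding voters and by deleting voters on average. More precisely, there is a
constant $\rho>0$ such that every sound algorithm running in time
$\exp((\ln n)^{1+\rho})$, given a random election and $k=\opt$, answers
``yes'' with probability $O((\ln n)^{-\rho})$.
\end{theorem}

\begin{theorem}\label{thm:alg}
For each of these six problems, the following hold with probability $1-o(1)$
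over a random election.
\begin{enumerate}
\item[(a)] We have $\opt=\Theta(\sqrt{n\log n})$, and $\opt$ is the value of
the linear programming relaxation, rounded up.
\item[(b)] A polynomial-time algorithm finds a successful plan of size
$\opt+O(\log^3 n)$.
\item[(c)] An algorithm running in time $\exp(O(\log^3 n\,\log\log n))$
finds a successful plan of size $\opt$.
\end{enumerate}
\end{theorem}

The idea behind Theorem~\ref{thm:main} is as follows. The dual of the linear
program spreads a weighting over roughly $\log^3 n$ rivals of $p$, and
against that weighting one more voter is worth half a point. Rounding costs
almost nothing, so an optimal plan wastes less than one voter. The weighted
average of $p$'s final margins is therefore below $1/2$, and so is the
weighted average of their fractional parts. Random fractional parts would
average $1/2$. An optimal plan must thus bias many fractional parts at once.
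We construct elections that cannot be told apart from random ones, and in
which no such bias can be produced.

\subsection{Fractional Control}\label{sec:frac}

We take $n$ to be large, and we put
\[
L=\ln n,\quad \ell=\ln L,\quad \Lambda=\sqrt{nL},\quad \Delta=\Lambda/L,\quad
\delta=n^{-1/4-\gamma/2},\quad \eta=n^{-1/10}.
\]
Implied constants may depend on $\gamma$ and on the polynomial bounding $m$
and $r$. Note that $\ln m=\Theta(L)$. A probability is \emph{negligible} if
it is $n^{-\omega(1)}$, and an event is \emph{likely} if it has probability
$1-O(L^{-3})$.

\begin{lemma}\label{lem:close}
Except with negligible probability, $|s_{vc}-X_{vc}|\le\delta$ for all $v$
and $c$.
\end{lemma}

\paragraph{Proof}
In RV the difference is at most $1/r$. Except with probability $2e^{-L^2}$,
a voter has one utility below $L^2/m$ and another above $1-L^2/m$, and then
the difference in NRV is $O(1/r+L^2/m)$. In Borda, given $X_{vc}$, the number
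$s_{vc}$ is an average of $m-1$ independent indicators of mean $X_{vc}$. By
Hoeffding's inequality the difference is at most $L/\sqrt{m-1}$, except with
probability $2e^{-2L^2}$. All three bounds are $o(\delta)$. $\Box$

\bigskip

The candidates other than $p$ are \emph{rivals}, and inner products below
are sums over rivals unless we say otherwise. The \emph{pool} $P$ is $U$ when
adding voters and $V$ when deleting them. In
Sections~\ref{sec:frac}--\ref{sec:round} we allow $V$ and $P$ to have any
sizes between $n/2$ and $n$, since we will later set a few voters aside.

Let $\lambda_{vc}=s_{vc}-s_{vp}$. The \emph{deficit} of $p$ against $c$ is
$D_c=\sum_{v\in V}\lambda_{vc}$. For $v\in P$, put $a_v=\lambda_v$ and
$Y_{vc}=X_{vc}$ when deleting, and put $a_v=-\lambda_v$ and $Y_{vc}=1-X_{vc}$
when adding. In both cases the $Y_{vc}$, $c\in C$, are independent and
uniform. On the event of Lemma~\ref{lem:close},
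\begin{equation}\label{eq:aY}
|a_{vc}-(Y_{vc}-Y_{vp})|\le2\delta .
\end{equation}

A \emph{fractional plan} is a vector $x\in[0,1]^P$. Its size is
$|x|=\sum_v x_v$, and its \emph{margin} against $c$ is
\[
e_c(x)=\sum_{v\in P}x_va_{vc}-D_c .
\]
A plan is a $0/1$ vector, and it succeeds exactly when all its margins are
positive. Call $x$ \emph{feasible} if all its margins are nonnegative. Let
$\kappa$ be the least size of a feasible fractional plan, so that
$\kappa\le\opt$, and let $x^*$ be an optimal vertex of this linear program
when one exists.

The dual program maximizes
\[
g(y)=\ip{y}{D}-\sum_{v\in P}(\ip{y}{a_v}-1)_+
\]
over nonnegative vectors $y$ indexed by the rivals, where $t_+=\max(t,0)$.
Its value is also $\kappa$. Let $x^y$ be the plan that selects the voters
with $\ip{y}{a_v}>1$. Expanding the definitions gives, for every fractional
plan $x$,
\begin{equation}\label{eq:gap}
|x|-g(y)=\ip{y}{e(x)}+\sum_{v\in P}|x_v-x^y_v|\cdot|\ip{y}{a_v}-1| .
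\end{equation}

\subsection{The Contenders}

Write $D_{(1)}\ge D_{(2)}\ge\cdots$ for the sorted deficits. A rival $c$ is a
\emph{contender} under $x$ if $e_c(x)\le\Delta$. We first show that there are
few contenders.

\begin{lemma}\label{lem:def}
It is likely that $D_{(1)}=\Theta(\Lambda)$. For every constant $K\ge1$ there
is a constant $K'$ such that, with $i=\lceil KL^3\rceil$ and
$j=\lceil K'L^3\rceil$, it is likely that
\[
D_{(1)}-D_{(i)}=O(\Delta\ell)\qquad\text{and}\qquad D_{(i)}-D_{(j)}>3\Delta .
\]
\end{lemma}

\paragraph{Proof}
Let $S_c=\sum_{v\in V}(X_{vc}-1/2)$. These sums are independent, with
variance $\sigma^2=|V|/12$. The difference $D_c-(S_c-S_p)$ is a sum of
independent terms, one for each voter. Each term is symmetric about zero, as
we see by exchanging $c$ and $p$, and by Lemma~\ref{lem:close} we may
truncate it at $2\delta$. By Hoeffding's inequality it is likely that all
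these differences are at most $\delta L\sqrt n=o(\Delta)$ in absolute value,
and that $|S_p|\le L^{1/4}\sqrt n=o(\Lambda)$. It remains to study the sorted
sums $S_{(1)}\ge S_{(2)}\ge\cdots$ of the rivals.

Let $\Phi$ be the standard normal distribution function. For
$L^{-4}\le\alpha\le L^4$ define $t_\alpha$ by
$(m-1)(1-\Phi(t_\alpha))=\alpha$. Then $t_\alpha\sim\sqrt{2\ln m}$. The
derivative of $-\ln(1-\Phi(t))$ is asymptotic to $t$, so
\[
\sigma t_\alpha=\Theta(\Lambda),\qquad
\sigma(t_\alpha-t_{\alpha'})=\Theta(\Delta\ln(\alpha'/\alpha))
\quad\text{for }\alpha<\alpha' .
\]
Cram\'er's theorem~\cite[Section XVI.7]{Fel71} gives
$\Pr[S_c>\sigma t]=(1+o(1))(1-\Phi(t))$ uniformly for $0\le t\le n^{1/7}$.
Thus the number of rivals with $S_c>\sigma t_\alpha$ is binomial with mean
$(1+o(1))\alpha$. By the Markov and Chernoff inequalities it is likely that
\[
S_{(1)}\le\sigma t_{L^{-4}},\qquad S_{(i)}\ge\sigma t_{2i},\qquad
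S_{(j)}\le\sigma t_{j/2}.
\]
All the claims follow once $K'/K$ is large enough. $\Box$

\begin{lemma}\label{lem:cont}
There is an integer $M=\Theta(L^3)$ for which the following are likely.
\begin{enumerate}
\item[(a)] The set $P_0=\{v\in P:Y_{vp}\le1/10\}$ has at least $n/30$ voters,
and for every rival $c$ the average of $a_{vc}$ over $P_0$ is at least $2/5$.
Consequently $\kappa\le\frac52D_{(1)}$.
\item[(b)] Every feasible $x$ with $|x|\le3D_{(1)}$ has at most $M$
contenders and satisfies $|x|\ge2D_{(1)}-O(\Delta\ell)$.
\end{enumerate}
In particular $\kappa=\Theta(\Lambda)$, and $x^*$ has at most $M$ fractional
coordinates.
\end{lemma}

\paragraph{Proof}
The averages of $Y_{vc}$ and $Y_{vp}$ over $P_0$ have means $1/2$ and $1/20$.
The first sentence of (a) follows from Hoeffding's inequality and
(\ref{eq:aY}). Spreading a mass of $\frac52D_{(1)}$ evenly over $P_0$ then
gives a feasible fractional plan.

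For (b), fix an integer $k=O(\Lambda)$ such that $3D_{(1)}\le k$ is likely.
Put
\[
Z_c(x)=\sum_vx_v(Y_{vc}-\tfrac12),\qquad
H(x)=\sum_vx_v(\tfrac12-Y_{vp})\le|x|/2 .
\]
Call $c$ \emph{exceptional} for $x$ if $|Z_c(x)|\ge\Delta/2$. We claim that,
for a large constant $K$ and $i=\lceil KL^3\rceil$, it is likely that every
$x$ with $|x|\le k$ has fewer than $i$ exceptional rivals. Fix a $0/1$ vector
$x$ with $|x|\le k$, a set of $i$ rivals, and a sign for each of them. The
signed sum of their $Z_c(x)$ has at most $ki$ independent centered terms in
$[-1/2,1/2]$. It reaches $i\Delta/2$ with probability at most
$\exp(-i\Delta^2/(2k))=\exp(-\Omega(K\Lambda L))$. There are at most
$(n+1)^k(2m)^i=\exp(O(\Lambda L))$ choices, so for large $K$ it is likely
that none of these sums reaches $i\Delta/2$. A fractional plan of size at
most $k$ is a convex combination of $0/1$ vectors of size at most $k$. The
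claim follows.

If $c$ is not exceptional, then (\ref{eq:aY}) gives
\[
|e_c(x)-(H(x)-D_c)|\le\Delta/2+2\delta k\le\Delta .
\]
One of the $i$ rivals with the largest deficits is not exceptional. So
feasibility implies $H(x)\ge D_{(i)}-\Delta$, and Lemma~\ref{lem:def} gives
the lower bound on $|x|$. A contender that is not exceptional has
$D_c\ge H(x)-2\Delta\ge D_{(i)}-3\Delta>D_{(j)}$, with $j$ as in
Lemma~\ref{lem:def}. We may therefore take $M=i+j$. Finally, a vertex has no
more fractional coordinates than it has margins equal to zero. $\Box$

\subsection{The Dual Solution}

We will use the following geometric fact twice.

\begin{lemma}\label{lem:shrink}
Let $1\le j\le M$, and let $Q\subseteq[0,1]^j$ be convex and contain
$[3/5,1]^j$. Then some $Q'\subseteq Q$ with $\vol\,Q'\ge\frac12\vol\,Q$
satisfies $Q'+z\subseteq Q$ whenever $\|z\|_\infty\le1/(10M)$.
\end{lemma}

\paragraph{Proof}
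Shrink $Q$ by the factor $1-1/(2M)$ toward the point $(4/5,\ldots,4/5)$. The
volume is multiplied by at least $1/2$, and the inclusion follows from
convexity. $\Box$

\bigskip

Let $b=\lfloor L/15\rfloor$. For a vector $y\ge0$, let $y^\circ$ be the
result of setting its $b$ largest coordinates to zero, with ties broken by a
fixed order.

\begin{lemma}\label{lem:dual}
It is likely that every optimal dual vector $y$ has the following properties.
\begin{enumerate}
\item[(a)] Both $\|y\|_1$ and $\|y^\circ\|_1$ are $2+O(\ell/L)$, and
$\|y^\circ\|_2^2=O(\ell^2/L^3)$.
\item[(b)] At most $n^{1/4+o(1)}$ pool voters have
$|\ip{y}{a_v}-1|\le n^{-1/4}$.
\item[(c)] A further pool voter $v$, drawn independently of the election, has
$\ip{y}{a_v}>1$ with probability at most $n^{-1/3}$.
\end{enumerate}
\end{lemma}

\paragraph{Proof}
Assume the events of the preceding lemmas. Since $\kappa>0$ we have $y\ne0$.
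Write $y=u/\tau$, where $u$ is a probability vector and $\tau=1/\|y\|_1$. By
(\ref{eq:gap}), $u$ is supported on rivals with $e_c(x^*)=0$, of which there
are at most $M$, and
\begin{equation}\label{eq:cs}
x^*_v=1\ \text{ if }\ip{u}{a_v}>\tau,\qquad
x^*_v=0\ \text{ if }\ip{u}{a_v}<\tau .
\end{equation}
Hence $\kappa\tau\le\sum_vx^*_v\ip{u}{a_v}=\ip{u}{D}\le D_{(1)}$, and
Lemma~\ref{lem:cont}(b) gives
\begin{equation}\label{eq:tau}
\tau\le1/2+O(\ell/L).
\end{equation}

The vector $u$ depends on all the votes, so we use a union bound. Let
${\cal U}$ be the set of probability vectors on the rivals that have at most
$M$ nonzero entries, all multiples of $1/n$. It has $\exp(O(ML))$ members.
For $\hat u\in{\cal U}$ write $w_v=\ip{\hat u}{Y_v}-Y_{vp}$. Rounding $u$
gives a $\hat u\in{\cal U}$, with support inside that of $u$, for which
$\|u-\hat u\|_1\le M/n$ and
\begin{equation}\label{eq:w}
|w_v-\ip{u}{a_v}|\le3\delta\quad\text{for all }v\in P .
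\end{equation}

\emph{Part (a).} We use a blocking argument in the manner of
Montgomery-Smith~\cite{Mon90}. Fix any $\hat u\in{\cal U}$ and sort its
entries as $\hat u_{(1)}\ge\hat u_{(2)}\ge\cdots$. For $1\le j\le b$ let
block $j$ consist of positions $j,j+b,j+2b,\ldots$, and let $N_j$ be the
Euclidean norm of $\hat u$ on that block. We have $N_j\ge\hat u_{(j)}$. Also,
the entry in position $j+ib$ is at least each of the entries in positions
$(i+1)b+1,\ldots,(i+2)b$, so $N_j^2\ge\|\hat u^\circ\|_2^2/b$. With
$N=\sum_jN_j$ we obtain
\begin{equation}\label{eq:N}
1-\|\hat u^\circ\|_1\le N,\qquad\|\hat u^\circ\|_2\le N/\sqrt b .
\end{equation}

The sum of $\hat u_c(Y_{vc}-1/2)$ over block $j$ is symmetric, has variance
$N_j^2/12$, and has fourth moment at most three times its squared variance.
By the Paley--Zygmund inequality applied to its square, it is at least
$N_j/6$ with probability at least $2/27>e^{-3}$. The blocks are independent
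of each other and of $Y_{vp}$. Therefore
\[
\Pr[\,w_v\ge1/2+N/6-1/L\,]\ge e^{-3b}/L\ge n^{-1/5}/L .
\]
By Chernoff's inequality it is likely that, for every $\hat u\in{\cal U}$, at
least $n^{3/4}$ pool voters satisfy this inequality for $w_v$.

Now let $\hat u$ be the rounding of $u$. Since $\kappa<n^{3/4}$, one of those
voters has $x^*_v<1$. By (\ref{eq:cs}) and (\ref{eq:w}),
$\tau\ge1/2+N/6-2/L$. Together with (\ref{eq:tau}) this gives
$\tau=1/2+O(\ell/L)$ and $N=O(\ell/L)$. The left sides in (\ref{eq:N}) change
by at most $M/n$ when $\hat u$ is replaced by $u$. This proves (a).

\emph{Parts (b) and (c).} For $\hat u\in{\cal U}$ let
$F(t)=\Pr[\ip{\hat u}{Y_v}\ge t]$. Since $Y_{vp}$ is uniform, $w_v$ has
density at most $1$, and its density at $t\in[0,1]$ is $F(t)$. For an
interval $I$, let $n_I$ be the number of pool voters with $w_v\in I$, and let
$\mu_I$ be its expectation. It is likely that, for all $\hat u\in{\cal U}$
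and all $I$,
\begin{equation}\label{eq:count}
\mu_I/2-n^{1/5}\le n_I\le2\mu_I+n^{1/5}.
\end{equation}
Indeed, it suffices to prove this with $n^{1/5}/2$ in place of $n^{1/5}$ for
the subintervals of $[-1,1]$ whose endpoints are multiples of $1/n$. Each of
these fails with probability $\exp(-\Omega(n^{1/5}))$.

Return to the rounding $\hat u$ of $u$. At least $\kappa$ voters have
$x^*_v>0$, and they all have $w_v\ge\tau-\eta$. Thus (\ref{eq:count}) gives
$F(\tau-\eta)=\Omega(\Lambda/n)$. The voters with
$w_v\in[\tau+\eta,\tau+1/(20M)]$ have $x^*_v=1$, so there are at most
$\kappa$ of them. Thus (\ref{eq:count}) also gives
$F(\tau+1/(20M))=O(M\Lambda/n)$. For $t\le3/5$, Lemma~\ref{lem:shrink}
applied to the body $\{Y:\ip{\hat u}{Y}\ge t\}$, on the support of $\hat u$,
shows that $F(t+1/(10M))\ge F(t)/2$. Since $F$ is nonincreasing,
\begin{equation}\label{eq:F}
F(t)=n^{-1/2+o(1)}\quad\text{whenever }|t-\tau|\le1/(20M).
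\end{equation}
A voter counted in (b) has $|w_v-\tau|\le\tau n^{-1/4}+3\delta\le n^{-1/4}$,
so (b) follows from (\ref{eq:count}) and (\ref{eq:F}). The probability in (c)
is at most $F(\tau-\eta)$ plus a negligible term. $\Box$

\subsection{Rounding a Fractional Plan}\label{sec:round}

We next show that integrality costs almost nothing. The tool is a
multidimensional subset-sum lemma. Lemmas of this type appear
in~\cite{DF89,BDM23}. We prove the version we need, in which the number of
summands is prescribed. Let $h=M^6$.

\begin{lemma}\label{lem:sum}
Let $Q\subseteq[0,1]^j$ be as in Lemma~\ref{lem:shrink}, and let
$\|\zeta\|_\infty\le2M$. Fill an $h\times h$ array with independent copies of
$Y-Y'$, where $Y$ and $Y'$ are independent and uniform on $Q$. With
probability at least $1/7$, we can choose one entry from each row so that the
sum is within $1/M$ of $\zeta$ in every coordinate.
\end{lemma}

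\paragraph{Proof}
Here inner products are taken in $\mathbb{R}^j$. The characteristic function
of $Y-Y'$ is $\phi(\theta)=|\Ex\, e^{\mathrm{i}\ip{\theta}{Y}}|^2\in[0,1]$,
which is integrable by Plancherel's theorem. The sum of $i$ entries therefore
has density
\[
f_i(z)=(2\pi)^{-j}\int\phi(\theta)^i\cos\ip{\theta}{z}\,d\theta .
\]
Its maximum is $A_i=f_i(0)$. The sequence $A_i$ is nonincreasing, and it is
log-convex by the Cauchy--Schwarz inequality. We have
$A_1=1/\vol\,Q\le(5/2)^j$. Also $A_i\ge(2i)^{-j}$, because $f_i$ is supported
on $[-i,i]^j$. So $A_1/A_i\le(5i)^M$, and log-convexity gives
\begin{equation}\label{eq:A}
1-\frac{A_{h+1}}{A_h}\le\frac{M\ln(5h+5)}{h},\qquad
A_{h-i}\le A_h\Bigl(\frac{A_1}{A_h}\Bigr)^{i/(h-1)}\le2^iA_h\quad(0\le i<h).
\end{equation}

We claim that $f_h(z)\ge A_h/2$ when $\|z\|_\infty\le3M$. Fix $\theta$ and
let $\psi(z)=1-\cos\ip{\theta}{z}$. The function $\sqrt\psi$ is even and
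subadditive. Put $z_0=z/(30M^2)$, so that $\|z_0\|_\infty\le1/(10M)$. Then
\[
\psi(z_0)\le2\psi(Y-Y')+2\psi(Y+z_0-Y').
\]
Integrate over the event $Y\in Q'$, with $Q'$ from Lemma~\ref{lem:shrink}.
Both $Q'$ and $Q'+z_0$ lie in $Q$, so
$\psi(z_0)/2\le4\,\Ex\,\psi(Y-Y')=4(1-\phi(\theta))$. Hence
$\psi(z)\le(30M^2)^2\psi(z_0)\le7200M^4(1-\phi(\theta))$. It follows that
\[
A_h-f_h(z)\le7200M^4(A_h-A_{h+1}),
\]
which is at most $A_h/2$ by (\ref{eq:A}), as $M$ is large. This proves the
claim.

Let $\omega=(2/M)^j$. By the claim, a fixed choice of entries succeeds with
probability $\alpha\ge\omega A_h/2\ge(hM)^{-M}/2$. The number $R$ of
successful choices has mean $h^h\alpha\ge1$. Suppose that a second choice
agrees with the first in exactly $i<h$ rows. Given the entries of the first
choice, the second succeeds with probability at most
$\omega A_{h-i}\le2^{i+1}\alpha$. The sum of $2^i$ over all second choices is
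$(h+1)^h$. Thus
\[
\Ex R^2\le\Ex R+2(1+1/h)^h(\Ex R)^2\le7(\Ex R)^2,
\]
and $\Pr[R>0]\ge(\Ex R)^2/\Ex R^2\ge1/7$. $\Box$

\begin{lemma}\label{lem:round}
It is likely that some plan of size $\lceil\kappa+1/L\rceil$ has all margins
at least $1/(3L)$ and differs from $\lfloor x^*\rfloor$ in at most $3h$
coordinates. In particular,
$\lceil\kappa\rceil\le\opt\le\lceil\kappa+1/L\rceil$.
\end{lemma}

\paragraph{Proof}
We keep the notation of the proof of Lemma~\ref{lem:dual}, and we again begin
with a union bound. Fix the following data:
\begin{itemize}
\item a set $T$ of at most $M$ rivals, and a vector $\hat u\in{\cal U}$
supported in $T$;
\item a multiple $\hat\tau$ of $1/n$ in $[2/5,11/20]$ with
$F(\hat\tau+2\eta)\ge n^{-3/5}$;
\item a target $\zeta\in[-2M,2M]^T$ whose coordinates are multiples of $1/M$.
\end{itemize}
There are $\exp(O(ML))$ possibilities. Let
$Q=\{Y\in[0,1]^T:\ip{\hat u}{Y}\ge\hat\tau+2\eta\}$, and let $Y_{vT}$ be the
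restriction of $Y_v$ to $T$. Among the pool voters with $Y_{vT}\in Q$, call
$v$ \emph{high} if $w_v-\hat\tau\in[\eta,2\eta]$ and \emph{low} if
$w_v-\hat\tau\in[-2\eta,-\eta]$. Given any value of $Y_{vT}$ in $Q$, each type
has probability exactly $\eta$ over the choice of $Y_{vp}$. So each type has
probability at least $n^{-7/10}$. Moreover, once we condition on which voters
are high and which are low, their vectors $Y_{vT}$ are independent and
uniform on $Q$.

Except with probability $\exp(-\Omega(n^{3/10}))$ there are at least
$n^{1/4}$ voters of each type. Pair low voters with high ones, and use the
differences of their vectors to fill at least $n^{1/5}$ disjoint arrays as in
Lemma~\ref{lem:sum}. All the arrays fail with probability at most
$(6/7)^{n^{1/5}}$. It is therefore likely that, for every choice of the data,
there are $h$ low voters and $h$ high voters with
\begin{equation}\label{eq:swap}
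\Bigl\|\sum_{v\text{ low}}Y_{vT}-\sum_{v\text{ high}}Y_{vT}-\zeta\Bigr\|_\infty
\le1/M .
\end{equation}

Now let $T$ be the set of contenders under $x^*$. Let $u/\tau$ be an optimal
dual vector, and let $\hat u$ and $\hat\tau$ be roundings of $u$ and $\tau$.
By (\ref{eq:F}) these are admissible data. By (\ref{eq:cs}) and (\ref{eq:w}),
high voters have $x^*_v=1$ and low voters have $x^*_v=0$.

Put $k=\lceil\kappa+1/L\rceil$. Round $x^*$ down, and then bring the size up
to $k$ by selecting at most $M+2$ voters with
$w_v-\hat\tau\in[-4\eta,-3\eta]$. There are $n^{2/5+o(1)}$ such voters by
(\ref{eq:count}) and (\ref{eq:F}). They have $x^*_v=0$ and are neither high
nor low. So far the vector $\sum_vx_vY_{vT}$ has changed by at most $M+2$ in
each coordinate. Choose $\zeta$ within $1/M$ of the negative of this change.
Select the low voters in (\ref{eq:swap}) and deselect the high ones. The
resulting plan $x$ satisfies
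\[
|x|=k,\qquad\|x-x^*\|_1\le3h,\qquad
\Bigl\|\sum_v(x_v-x^*_v)Y_{vT}\Bigr\|_\infty\le2/M .
\]

By (\ref{eq:aY}), the gains $e_c(x)-e_c(x^*)$ for $c\in T$ all lie within
$3/M$ of the single number $-\sum_v(x_v-x^*_v)Y_{vp}$. Every voter whose
coordinate changed has $|\ip{u}{a_v}-\tau|\le5\eta$. So the $u$-weighted
average of these gains is
\[
\sum_v(x_v-x^*_v)\ip{u}{a_v}\ge\tau(k-\kappa)-15h\eta\ge\tau/L-15h\eta .
\]
Each contender's margin is thus at least $\tau/L-15h\eta-6/M\ge1/(3L)$. Every
other margin is at least $\Delta-3h$. $\Box$

\subsection{Guarded Elections}

The reduction needs a weighting of the rivals that is nearly optimal, but is
independent of a few of the ballots. Fix a constant $\rho\in(0,1)$ and let
$\eps=L^{-\rho}$. Let $B$ consist of the first $\lceil L\rceil$ voters of
$V$.

The \emph{canonical vector} of an election is the lexicographically least
maximizer of its dual function on $\{y\ge0:\|y\|_1\le3\}$. It can be computed
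in polynomial time and does not depend on the order of the voters. On the
event of Lemma~\ref{lem:dual} it is an optimal dual vector. From now on $y$
denotes the canonical vector of the election \emph{with $B$ removed}, while
$g$, $\kappa$, and $e$ refer to the whole election. We call an election,
together with its utilities, \emph{guarded} if the following hold.
\begin{enumerate}
\item[(G1)] $|s_{vc}-X_{vc}|\le\delta$ for all $v$ and $c$.
\item[(G2)] $\bigl|\|y^\circ\|_1-2\bigr|\le\eps/2$ and
$\|y^\circ\|_2^2\le\ell^3/L^3$.
\item[(G3)] At most $n^{1/4+\gamma/4}$ voters in $P-B$ have
$|\ip{y}{a_v}-1|\le n^{-1/4}$.
\item[(G4)] In the case of deleting voters, $\ip{y}{a_v}\le1$ for all
$v\in B$, and $\sum_{v\in B}(1-\ip{y}{a_v})>1$.
\item[(G5)] $\lceil\kappa\rceil\le g(y)+1-\eps$.
\end{enumerate}

\begin{lemma}\label{lem:guard}
With probability $1-O(\eps)$, a random election is guarded and has
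$\opt=\lceil\kappa\rceil$.
\end{lemma}

\paragraph{Proof}
Conditions (G1)--(G3) are likely, by Lemma~\ref{lem:close} and by
Lemma~\ref{lem:dual} applied to the election without $B$. The vectors
$\lambda_v$ for $v\in B$ are independent of $y$, and they have mean zero by
symmetry among the candidates. When deleting, Lemma~\ref{lem:dual}(c) gives
\begin{equation}\label{eq:fresh}
\Pr[\ip{y}{a_v}>1]=O(L^{-3})\quad\text{for }v\in B .
\end{equation}
A union bound and Hoeffding's inequality show that (G4) fails with
probability $O(L^{-2})$.

Next we show by a leave-out argument that $y$ is nearly optimal for the whole
election. Let $g'$ be the dual function without $B$. Then
$g=g'+\sum_{v\in B}g_v$, where $g_v(z)=\ip{z}{\lambda_v}$ when adding and
$g_v(z)=\min(\ip{z}{\lambda_v},1)$ when deleting. Let $\bar y$ be the
canonical vector of the whole election. Since $g'(\bar y)\le g'(y)$,
\[
0\le g(\bar y)-g(y)\le\sum_{v\in B}\bigl(g_v(\bar y)-g_v(y)\bigr).
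\]
The voters of $V$ are exchangeable and $\bar y$ treats them symmetrically.
Using Hoeffding's inequality for the deficits, we get
\[
\Ex\,g_v(\bar y)\le\Ex\ip{\bar y}{\lambda_v}=\frac1n\Ex\ip{\bar y}{D}
\le\frac3n\Ex\|D\|_\infty=O(\Lambda/n).
\]
On the other hand $\Ex\ip{y}{\lambda_v}=0$ and $|\ip{y}{\lambda_v}|\le3$, so
$\Ex\,g_v(y)\ge-O(L^{-3})$ by (\ref{eq:fresh}). Hence
$\Ex[g(\bar y)-g(y)]=O(L^{-2})$. It is likely that $g(\bar y)=\kappa$. By
Markov's inequality, with probability $1-O(\eps)$,
\begin{equation}\label{eq:near}
g(y)\le\kappa\le g(y)+\eps .
\end{equation}

Finally, $g(y)$ is seldom near an integer. Under (G1) and (G4) it differs by
at most $6\delta|B|\le\eps$ from
\[
G=g'(y)+\sum_{v\in B}\sum_{c\ne p}y_c(X_{vc}-X_{vp}).
\]
Fix all utilities except one $X_{vp}$ with $v\in B$. Then $G$ is uniform on
an interval of length $\|y\|_1$, and this length is likely to be at least
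$1$. So $G$ is within $4\eps$ of an integer with probability $O(\eps)$.
Outside the exceptional events, $g(y)$ is at distance at least $3\eps$ from
every integer. Then (\ref{eq:near}) and $1/L\le\eps$ give
\[
\lceil\kappa\rceil=\lceil\kappa+1/L\rceil=\lceil g(y)\rceil\le g(y)+1-3\eps .
\]
This proves (G5), and Lemma~\ref{lem:round} gives $\opt=\lceil\kappa\rceil$.
$\Box$

\subsection{Resistance on Average}

Take $\beta$ from the LWE Hypothesis. Since $\beta>1/3$, we can fix
$\rho\in(0,1/5)$ with $(3-3\rho)\beta>1+\rho$. Let
$d=\lceil L^{3-3\rho}\rceil$, with the corresponding $q$ and $\chi$. Then
$d\ge L^2$ and $q=n^{\omega(1)}$.

We construct a \emph{decoy election} as follows, with all draws independent.
\begin{itemize}
\item Each candidate $c\in C$ receives a secret $z_c$ drawn from $\chi^d$.
\item Each voter $v\notin B$, registered or not, receives a uniform
$t_v\in\mathbb{Z}_q^d$. For each $c\in C$ we draw $\nu_{vc}$ from $\chi$ and
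put $J_{vc}=(\ip{z_c}{t_v}+\nu_{vc})\bmod q$.
\item For $v\in B$, the entries $J_{vc}$ are uniform in $\{0,\ldots,q-1\}$.
\item The utilities are $X_{vc}=(J_{vc}+\xi_{vc})/q$, with $\xi_{vc}$ uniform
on $[0,1)$. The ballots are formed from them as before.
\end{itemize}
If the whole matrix $J$ were uniform, the last step would produce exactly a
random election. The next lemma uses no hardness assumption.

\begin{lemma}\label{lem:decoy}
The probability that a decoy election is guarded and has
$\opt\le\lceil\kappa\rceil$ is negligible.
\end{lemma}

\paragraph{Proof}
Except with negligible probability, all the $\nu_{vc}$ and all coordinates of
the $z_c$ are at most $d$ in absolute value. Assume this. Fix the secrets and
all the data of the voters outside $B$. This fixes $y$, and we may assume
(G2). The utilities of the voters in $B$ remain independent and uniform.

Suppose that the election is guarded and that $x$ is a successful plan of
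size at most $\lceil\kappa\rceil$. By (\ref{eq:gap}) and (G5),
\[
\ip{y}{e(x)}+\sum_{v\in P}|x_v-x^y_v|\cdot|\ip{y}{a_v}-1|\le1-\eps .
\]
Every term on the left is nonnegative, and we draw three conclusions. First,
\begin{equation}\label{eq:slack}
\ip{y^\circ}{e(x)}\le1-\eps .
\end{equation}
Second, by (G3), $x$ and $x^y$ differ on at most
$n^{1/4+\gamma/4}+n^{1/4}$ voters outside $B$. Third, the set $B'$ of voters
of $B$ who remain in the election is nonempty. This is clear when adding, and
it follows from (G4) when deleting.

Let $e'_c$ be the margin that $x^y$ achieves in the election without $B$. It
has already been fixed, and
\begin{equation}\label{eq:split}
e_c(x)=e'_c+\sum_{v\in P-B}(x_v-x^y_v)a_{vc}+\sum_{v\in B'}(s_{vp}-s_{vc}).
\end{equation}
For $v\notin B$, condition (G1) shows that $s_{vc}$ agrees with
$\ip{z_c}{t_v}/q$ modulo $1$, up to an error of $\delta+(d+1)/q\le2\delta$.
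The coefficients $x_v-x^y_v$ are integers. So the middle sum in
(\ref{eq:split}) agrees modulo $1$ with
\[
\ip{z_c-z_p}{\theta},\qquad\text{where }\
\theta=\pm\frac1q\sum_{v\in P-B}(x_v-x^y_v)t_v ,
\]
up to an error of $O(\delta n^{1/4+\gamma/4})=O(n^{-\gamma/4})$. The sign is
positive when deleting and negative when adding. The secrets are integer
vectors, so we may reduce $\theta$ modulo $1$. Now round it down to a point
$\hat\theta$ of the grid of mesh $d^{-3}$ in $[0,1)^d$. This adds an error of
at most $2/d$. Define
\[
W_c(\hat\theta,B')=e'_c+\ip{z_c-z_p}{\hat\theta}+\sum_{v\in B'}(X_{vp}-X_{vc}).
\]
Modulo $1$, this number differs from $e_c(x)$ by at most
$O(n^{-\gamma/4})+2/d+2\delta|B|\le\eps/10$. Since $e_c(x)>0$, the number
$W_c+\eps/10$ is congruent to a number in $[0,e_c(x)+\eps/5]$. Its fractional
part is therefore at most $e_c(x)+\eps/5$. By (\ref{eq:slack}) and (G2),
\begin{equation}\label{eq:bias}
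\sum_{c\ne p}y^\circ_c\cdot\mathrm{frac}\bigl(W_c(\hat\theta,B')+\eps/10\bigr)
\le1-\eps/2 .
\end{equation}

It remains to bound the probability that some pair $(\hat\theta,B')$ with
$B'\ne\emptyset$ satisfies (\ref{eq:bias}). Fix a pair. The fractional parts
in (\ref{eq:bias}) are independent and uniform on $[0,1)$, because each
contains its own independent uniform term $X_{vc}$ with $v\in B'$. So the sum
has mean $\|y^\circ\|_1/2\ge1-\eps/4$. By Hoeffding's inequality and (G2),
inequality (\ref{eq:bias}) holds with probability at most
\[
\exp\Bigl(-\frac{\eps^2}{8\|y^\circ\|_2^2}\Bigr)\le
\exp\Bigl(-\frac{L^{3-2\rho}}{8\ell^3}\Bigr).
\]
There are only $d^{3d}\,2^{|B|}=\exp(O(L^{3-3\rho}\ell))$ pairs, so the total
probability is negligible. $\Box$

\paragraph{Proof of Theorem~\ref{thm:main}}
Let ${\cal A}$ be a sound algorithm running in time $\exp(L^{1+\rho})$.
Consider the following test on a matrix $J$. Draw the $\xi_{vc}$, form the
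election, and compute $\kappa$ and $y$. Accept if the election is guarded and
${\cal A}$ answers ``yes'' with the budget $\lceil\kappa\rceil$.

This test can be carried out by a randomized circuit of size
$\exp(O(L^{1+\rho}))$. The thresholds in (G1)--(G5) depend only on $n$ and can
be built in to polynomially many bits. For every $J$, the first $n$ bits of
each $\xi_{vc}$ determine the ballots and condition (G1), except with
negligible probability.

Since ${\cal A}$ is sound, the test accepts only guarded elections with
$\opt\le\lceil\kappa\rceil$. By Lemma~\ref{lem:decoy} it accepts the decoy
matrix with negligible probability.

Now replace the $m$ columns of the decoy matrix by uniform columns, one at a
time. Given a list of pairs that are either LWE samples or uniform, we can use
their first components as the $t_v$, use their second components as the
entries of column $c$ outside $B$, and generate the rest of $J$ ourselves.
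The resulting circuit has size $\exp(O(L^{1+\rho}))\le2^{d^\beta}$, and its
random bits can be fixed without reducing its advantage. By the LWE
Hypothesis, each replacement changes the acceptance probability by at most
$2^{-d^\beta}$. As $m2^{-d^\beta}$ is negligible, the test accepts a uniform
matrix with negligible probability too.

A uniform matrix yields a random election. By Lemma~\ref{lem:guard}, that
election is guarded and has $\opt=\lceil\kappa\rceil<\infty$ with probability
$1-O(\eps)$. Hence ${\cal A}$ answers ``yes'' with the budget $\opt$ with
probability $O(\eps)=O(L^{-\rho})$. $\Box$

\begin{corollary}
Under the LWE Hypothesis, none of the six control problems can be decided in
average polynomial time in Levin's sense~\cite{Lev86}, when the election is
random and the budget is independent and uniform in $\{0,\ldots,n\}$.
\end{corollary}

\paragraph{Proof}
By Markov's inequality, an algorithm running in average polynomial time can
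be stopped after polynomially many steps so that it has finished on all but a
$1/n^2$ fraction of the instances. If we answer ``no'' on the rest, it is
sound. It fails on the pair consisting of a random election and $k=\opt$ with
probability at most $(n+1)/n^2+o(1)$. This contradicts
Theorem~\ref{thm:main}. $\Box$

\subsection{Limits of the Resistance}

\paragraph{Proof of Theorem~\ref{thm:alg}}
Part (a) follows from Lemmas~\ref{lem:cont} and~\ref{lem:guard}, neither of
which uses the LWE Hypothesis.

For (b), find a vertex $x$ of least size subject to all margins being at
least $M+1$, and round it down. To analyze this, note that $x^*$ has $o(n)$
nonzero coordinates. By Lemma~\ref{lem:cont}(a), the voters of $P_0$ outside
its support still have average $a_{vc}$ at least $1/3$ for every $c$.
Spreading a further mass of $3(M+1)$ over them shows that
$|x|\le\kappa+3(M+1)\le3D_{(1)}$. Every rival whose margin under $x$ is
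exactly $M+1$ is a contender. By Lemma~\ref{lem:cont}(b), $x$ has at most $M$
fractional coordinates. Rounding down thus leaves every margin at least $1$,
and the plan has size at most $\opt+3(M+1)$.

For (c), compute $x^*$ and its set $T$ of contenders. For $c\in T$, round each
$a_{vc}$ to a multiple of $1/(hM)$. We search by dynamic programming among the
plans that differ from $\lfloor x^*\rfloor$ in at most $3h$ coordinates. The
voters are processed in order. A state records the number of changed
coordinates, the change in size, and the rounded change in each margin on $T$.
There are $M^{O(M)}=\exp(O(L^3\ell))$ states, and we keep one plan for each
reachable state. Output a smallest plan whose rounded margins on $T$ all
exceed $3/M$.

Rounding alters a margin by at most $3/M$, and the margins outside $T$ are at
least $\Delta-M-3h>0$. So the output is successful. The plan of
Lemma~\ref{lem:round} passes the test, since $1/(3L)>6/M$. Its size is
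$\lceil\kappa+1/L\rceil$, which equals $\opt$ with probability $1-o(1)$ by the
proof of Lemma~\ref{lem:guard}. $\Box$

\section{Conclusions}

Under a standard kind of cryptographic assumption, the difficulty of control
is present in almost every uniformly random election of the sizes considered
here, for three natural voting systems. Our algorithms show how much this is
worth. An efficient chair must use at least one voter more than an unbounded
one, but needs only $O(\log^3 n)$ more, out of $\Theta(\sqrt{n\log n})$. The
results are asymptotic, and they do not suggest that these systems are safe
from control in practice.

Several questions remain. The true cost of efficiency lies somewhere between
one voter and $O(\log^3 n)$ voters. Our reduction stops at one because a
further voter supplies enough margin to erase the bias in the fractional
parts. The reduction also needs finely graded points, so it does not cover
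approval voting or RV and NRV with a fixed range. Control by partition and
control of the candidate set are likewise not covered. Most interesting would
be a natural system in which, on almost all elections, an efficient chair
must exceed the optimum by a constant factor.

\end{document}
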